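\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\kb}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\cmp}{CMP}
\newcommand{\scmp}{\operatorname{\underline{CMP}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
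\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sG}{\underline{\mathcal{G}}}
\newcommand{\sK}{\underline{\mathcal{K}}}
\newcommand{\sX}{\underline{\mathcal{X}}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[Reduction of syzygy categories]{Reduction of syzygy categories over Iwanaga-Gorenstein algebras: Decomposition, splitting and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schiffler and Serhiyenko realized the syzygy category of $A/Ae_iA$, for a 2-Calabi-Yau tilted algebra $A$ and a vertex $i$, as an additive subquotient of the syzygy category of $A$. We extend this to all Iwanaga-Gorenstein algebras $A$ and all ideals $J$ that are Cohen-Macaulay and satisfy $\Hom_A(J,A/J)=0$. The reduction of $\scmp A$ at $J$ has a semi-orthogonal decomposition into $\scmp A/J$ and $\scmp\End_A(J)$. If $A$ is 2-Calabi-Yau tilted, this is a product decomposition of the Iyama-Yoshino reduction. In that case we also show that the direct factors of the Iyama-Yoshino reductions of $\scmp A$ are exactly the stable syzygy categories of the contravariantly finite, extension closed subcategories of $\md A$ that have a progenerator. We give applications to algebras of finite CM-type.
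\end{abstract}

\maketitle

\section{Introduction}
Over an Iwanaga-Gorenstein algebra $A$, all sufficiently high syzygies lie in the Frobenius category $\cmp A$ of Cohen-Macaulay modules. The stable category $\scmp A$ is the singularity category of $A$ \cite{Bu}. If $A$ is 2-Calabi-Yau tilted, that is, the endomorphism algebra of a cluster-tilting object in a 2-Calabi-Yau category, then its Gorenstein dimension is at most 1 and $\scmp A$ is 3-Calabi-Yau \cite{KR}.

This paper is about the way $\cmp A$ changes when $A$ is replaced by a quotient $B=A/J$. Let
\[J^\perp=\{X\in\cmp A\mid \Ext^1_A(J,X)=\Ext^1_A(X,J)=0\},\]
and let $FX$ be the quotient of $X$ by the sum of the images of all morphisms $J\to X$. For a 2-Calabi-Yau tilted algebra $A$ and $J=Ae_iA$, with $e_i$ a primitive idempotent, the reduction theorem of Schiffler and Serhiyenko \cite[Theorem 1.2]{SS} states that $F$ induces an equivalence of categories
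\begin{equation}\label{eq SS}
J^\perp/(\Fac J)\cong\cmp B.
\end{equation}
They point out that their construction depends on the Calabi-Yau property, and that it resembles the Iyama-Yoshino reduction $J^\perp/(A\oplus J)$ of $\scmp A$. We determine what remains true without the Calabi-Yau property, and we compute the Iyama-Yoshino reduction.

Call a two-sided ideal $J$ a \emph{torsion ideal} if $\Hom_A(J,A/J)=0$, or equivalently, if $\Ext^1_A(A/J,A/J)=0$. These are the torsion submodules of $A_A$ with respect to the torsion pairs of $\md A$. They include $AeA$ for every idempotent $e$. Throughout we write
\[B=A/J,\qquad E=\End_A(J),\qquad H=\Hom_A(J,-).\]
In Definition~\ref{def G} we introduce a Frobenius subcategory $\cG$ of $J^\perp$ with projective-injective objects $\add(A\oplus J)$. If $B$ is Iwanaga-Gorenstein, it is the largest such subcategory. Its stable category $\sG$ is the reduction of $\scmp A$ at $J$. Our first result assumes nothing about $B$ or $E$.

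\begin{thm}\label{intro1} (Theorem~\ref{thm sod})
Let $A$ be an Iwanaga-Gorenstein algebra and $J$ a torsion ideal that is Cohen-Macaulay as a right module. Then $\sG$ has a semi-orthogonal decomposition into two components, which $F$ and $H$ identify with $\scmp B$ and $\scmp E$. In particular, $\scmp B$ is the Verdier quotient of $\sG$ by the modules in $\cG\cap\Fac J$. The functor $F\colon\cG/(\Fac J)\to\cmp B$ is an equivalence if and only if the decomposition is orthogonal.
\end{thm}

In Gorenstein dimension at most 1 every ideal is Cohen-Macaulay, so the theorem covers all idempotent quotients of all such algebras. Example~\ref{ex sharp} shows that none of the three hypotheses can be dropped, and that \eqref{eq SS} itself can fail in Gorenstein dimension 1. In the Calabi-Yau case the decomposition splits.

\begin{thm}\label{intro2} (Theorem~\ref{thm product})
Let $A$ be a 2-Calabi-Yau tilted algebra and $J$ any torsion ideal. Then $B$ and $E$ are Iwanaga-Gorenstein, $\cG=J^\perp$, and there is a triangle equivalence
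\[(F,H)\colon J^\perp/(A\oplus J)\longrightarrow\scmp B\times\scmp E.\]
Moreover, $J^\perp/(\Fac J)\cong\cmp B$ and $J^\perp\cap\Fac J\cong\cmp E$.
\end{thm}

Thus $F$ identifies the Iyama-Yoshino reduction with $\scmp B$ exactly when $E$ has finite global dimension. This holds if $J=Ae_iA$ and $A$ is Schurian (Corollary~\ref{cor IY}). It can fail even if $e_iAe_i$ is the ground field (Example~\ref{ex brick}).

The third result goes beyond quotient algebras. If $\cE\subseteq\md A$ is extension closed and has a progenerator $R$, let $\cmp\cE=\{Y\in\cE\mid\Ext^1_A(Y,R)=0\}$ and $\scmp\cE=\cmp\cE/(R)$.

\begin{thm}\label{intro3} (Theorem~\ref{thm factor})
Let $A$ be a 2-Calabi-Yau tilted algebra and $\cE$ a contravariantly finite, extension closed subcategory of $\md A$ with a progenerator $R$. Then $\cmp\cE$ is a Frobenius category, and $\scmp\cE$ is a direct factor of the Iyama-Yoshino reduction of $\scmp A$ at $R$. Conversely, every direct factor of the reduction of $\scmp A$ at a rigid object is of this form.
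\end{thm}

This applies to all functorially finite torsion classes and to all $\tau$-tilting reductions of $A$.

\subsection{Finite CM-type}
Let $c(A)$ be the number of indecomposable non-projective modules in $\cmp A$, up to isomorphism. Suppose that $A$ has Gorenstein dimension at most 1 and that $c(A)$ is finite. Theorem~\ref{thm finite} shows that $c(B)+c(E)\le c(A)$ for every torsion ideal $J$, and that $c(B)=c(A)$ if and only if $J$ is projective and $E$ is hereditary.

\subsubsection*{Related work}
The functor $F$, the rigidity of $J$ and the preimage construction in Lemma~\ref{lem X} come from \cite{SS}. The pair of algebras $A/J$ and $\End_A(J)$ occurs in the work of Chen and Xi on the $K$-theory of $\End_A(A\oplus J)$ for idempotent ideals \cite{CX}. Iyama and Wemyss proved a product formula analogous to Theorem~\ref{intro2} for plane curve singularities \cite{IW}. Recollements of stable Cohen-Macaulay categories for triangular matrix algebras were constructed in \cite{Z}. Theorem~\ref{intro3} is modeled on the description of extension closed subcategories of 2-Calabi-Yau categories in \cite{BIRS}, and its proof uses the triviality of co-$t$-structures in Calabi-Yau categories \cite{ZZ}.

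\smallskip
Section~\ref{sect 2} contains the proof of Theorem~\ref{intro1}, and section~\ref{sect 3} those of Theorems~\ref{intro2} and~\ref{intro3}. Finite CM-type is treated in section~\ref{sect 4}.

\section{Reduction of Iwanaga-Gorenstein algebras}\label{sect 2}
All algebras are finite dimensional over an algebraically closed field $\kb$, modules are finitely generated right modules, and $D=\Hom_\kb(-,\kb)$. Subcategories are full and closed under finite direct sums and direct summands. We write $(N)$ for the ideal of morphisms that factor through $\add N$, and similarly for subcategories. The category $\Fac J$ consists of the quotients of modules in $\add J$.

For any algebra $\Lambda$, a complex of projective modules is \emph{totally acyclic} if it is exact and remains exact under $\Hom_\Lambda(-,\Lambda)$. The modules of cycles of such complexes form the category $\cmp\Lambda$. The algebra is \emph{Iwanaga-Gorenstein} of dimension at most $n$ if $\Lambda$ has injective dimension at most $n$ and $D\Lambda$ has projective dimension at most $n$. In this case $\cmp\Lambda=\{X\mid\Ext^{>0}_\Lambda(X,\Lambda)=0\}$, and this category contains all $n$-th syzygies. We recall two standard facts.

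\begin{lemma}\label{lem std}
\begin{itemize}
\item[(a)] Let $\Lambda$ be Iwanaga-Gorenstein and $C^\bullet$ a complex with terms in $\cmp\Lambda$. Then $C^\bullet$ is exact if and only if $\Hom_\Lambda(C^\bullet,\Lambda)$ is exact. In this case its cycles lie in $\cmp\Lambda$.
\item[(b)] If every $\Lambda$-module has an $n$-th syzygy in $\cmp\Lambda$, then $\Lambda$ is Iwanaga-Gorenstein of dimension at most $n$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The functors $\Hom_\Lambda(C^n,-)$ are exact on modules of finite projective dimension. A finite injective resolution of $\Lambda$ and a finite projective resolution of $D\Lambda$ therefore show that $\Hom_\Lambda(C^\bullet,\Lambda)$ is exact if and only if $\Hom_\Lambda(C^\bullet,D\Lambda)=DC^\bullet$ is. The last claim follows by dimension shifting.

(b) Clearly $\Ext^{n+1}_\Lambda(-,\Lambda)=0$. Let $G=\Omega^nD\Lambda$, and choose $G'\in\cmp\Lambda$ with $\Omega^{n+1}G'$ stably isomorphic to $G$. Then $\underline{\End}_\Lambda(G)\cong\Ext^{n+1}_\Lambda(G',G)\cong\Ext^1_\Lambda(G',D\Lambda)=0$, so $G$ is projective.
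\end{proof}

For the rest of this section, $A$ is Iwanaga-Gorenstein and $J$ is a torsion ideal with $J\in\cmp A$. Put $M=A\oplus J$. We will often use the sequence
\begin{equation}\label{eq JAB}
0\to J\to A\to B\to0.
\end{equation}
Let $tX$ be the sum of the images of all morphisms $J\to X$, so that $FX=X/tX$ and $H(tX)=HX$. Since $XJ\subseteq tX$, the module $FX$ is a $B$-module. Let
\[\cF=\{Y\in\md A\mid\Hom_A(J,Y)=0\}\subseteq\md B.\]
This category is closed under submodules and extensions in $\md A$. It contains $B$, and hence $\cmp B$. For $Y\in\cF$ we have $\Hom_A(X,Y)=\Hom_B(FX,Y)$.

\begin{lemma}\label{lem J}
\begin{itemize}
\item[(a)] $tA=tJ=J$, $FA=B$, $FJ=0$ and $HA=HJ=E$.
\item[(b)] $\Ext^1_A(M,M)=0$.
\item[(c)] For $Y,Y'\in\cF$ we have $\Ext^1_A(Y,Y')=\Ext^1_B(Y,Y')$.
\item[(d)] For $Y\in\cmp B$ we have $\Ext^2_A(Y,J)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because every morphism $J\to A$ has image in $J$. For (b), the space $\Ext^1_A(J,J)$ lies between $\Hom_A(J,B)=0$ and $\Ext^1_A(J,A)=0$. Part (c) holds because $\cF$ is extension closed and consists of $B$-modules.

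For (d), note that $\Ext^i_A(B,A)\cong\Ext^{i-1}_A(J,A)=0$ for $i\ge2$. Hence, if $Y^n$ are the cycles of a totally acyclic complex over $B$ and $Y=Y^0$, then $\Ext^2_A(Y,A)\cong\Ext_A^{2+n}(Y^n,A)$ for all $n\geq 0$. This vanishes for large $n$. Also $\Ext^1_A(Y,B)=0$ by (c). Now apply $\Hom_A(Y,-)$ to \eqref{eq JAB}.
\end{proof}

\begin{definition}\label{def G}
A \emph{complete $J$-resolution} is an exact complex $M^\bullet$ with terms in $\add M$ such that $\Hom_A(J,M^\bullet)$, $\Hom_A(M^\bullet,J)$ and $FM^\bullet$ are exact. Let $\cG$ be the category of modules that occur as cycles of complete $J$-resolutions, and let
\[\cK=\cG\cap\Fac J,\qquad\cX=\{X\in\cG\mid tX\in\add J\}.\]
\end{definition}

Let $M^\bullet$ be any exact complex with terms in $\add M$. By Lemmata~\ref{lem std}(a) and~\ref{lem J}(b), the complexes $\Hom_A(J,M^\bullet)$ and $\Hom_A(M^\bullet,J)$ are both exact if and only if all cycles lie in $J^\perp$. In particular, $\cG\subseteq J^\perp$.

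\begin{lemma}\label{lem G}
\begin{itemize}
\item[(a)] The category $\cG$ is closed under extensions and direct summands. It is a Frobenius category with projective-injective objects $\add M$.
\item[(b)] If $B$ is Iwanaga-Gorenstein, then the condition on $FM^\bullet$ in Definition~\ref{def G} follows from the others.
\item[(c)] The functors $t,F,H$ restrict to exact functors from $\cG$ to $\cK$, $\cmp B$ and $\cmp E$, respectively.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A complete $J$-resolution of $X$ is spliced from iterated left and right $\add M$-approximations. It is therefore the direct sum of a contractible complex and the complex built from minimal approximations. The latter is additive in $X$, so $\cG$ is closed under summands.

Let $0\to X'\to X\to X''\to0$ be exact with $X',X''\in\cG$. The cycles of resolutions of $X'$ and $X''$ have no extensions with $M$ in either direction. So the horseshoe lemma applies on both sides, and gives a degreewise split sequence of exact complexes
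\begin{equation}\label{eq horse}
0\to M'^\bullet\to M^\bullet\to M''^\bullet\to0
\end{equation}
that induces the given sequence on cycles. Every additive functor preserves the degreewise exactness of \eqref{eq horse}, so $M^\bullet$ is a complete $J$-resolution. Thus $\cG$ is extension closed. It contains $M$, and the resolutions supply enough projective and injective objects in $\add M$.

(b) The complexes $\Hom_A(M^\bullet,J)$ and $\Hom_A(M^\bullet,A)$ are exact, and $\Ext^1_A(M,J)=0$. By \eqref{eq JAB}, the complex $\Hom_A(M^\bullet,B)=\Hom_B(FM^\bullet,B)$ is exact. This step needs no assumption on $B$. Since $FM^\bullet$ consists of projective $B$-modules, (b) follows from Lemma~\ref{lem std}(a).

(c) Let $X=Z^0(M^\bullet)$ for a complete $J$-resolution $M^\bullet$. By the proof of (b), the complex $FM^\bullet$ is totally acyclic. The kernel $tM^\bullet$ of $M^\bullet\to FM^\bullet$ is exact and has terms in $\add J$. Thus we have an exact sequence
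\[0\to Z^0(tM^\bullet)\to X\to Z^0(FM^\bullet)\to0.\]
Its first term is in $\Fac J$ and its last term is in $\cF$. So these terms are $tX$ and $FX$, and $FX\in\cmp B$.

The complex $H(tM^\bullet)=HM^\bullet$ is exact, and $F(tM^\bullet)=0$. The complex $\Hom_A(tM^\bullet,J)=\Hom_A(tM^\bullet,A)$ is exact by Lemma~\ref{lem std}(a). Hence $tM^\bullet$ is a complete $J$-resolution, and $tX\in\cK$. Since $\Hom_E(H(tM^\bullet),E)=\Hom_A(tM^\bullet,J)$, the complex $HM^\bullet$ is totally acyclic, and $HX\in\cmp E$. Finally, the three functors are exact, as one sees by applying them to \eqref{eq horse} and taking cycles.
\end{proof}

The next two lemmata identify the two components of the decomposition.

\begin{lemma}\label{lem K}
The functor $H\colon\cK\to\cmp E$ is an equivalence.
\end{lemma}
\begin{proof}
By the preceding proof, each $K\in\cK$ has a presentation $J_1\to J_0\to K\to0$ in $\add J$ that remains exact under $H$. The map $\Hom_A(J',K')\to\Hom_E(HJ',HK')$ is bijective for $J'\in\add J$. So $H$ is fully faithful on $\cK$.

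A totally acyclic complex over $E$ has the form $HJ^\bullet$, where $J^\bullet$ is a complex in $\add J$ such that $\Hom_A(J^\bullet,J)=\Hom_A(J^\bullet,A)$ is exact. By Lemma~\ref{lem std}(a), $J^\bullet$ is exact, so it is a complete $J$-resolution. Its cycles lie in $\cK$, and $H$ sends them to the cycles of $HJ^\bullet$. So $H$ is dense.
\end{proof}

\begin{lemma}\label{lem X}
For $N\in\cG$ and $X\in\cX$, the functor $F$ induces a bijection $\Hom_A(N,X)/(J)\to\Hom_B(FN,FX)$. Moreover, $F\colon\cX/(J)\to\cmp B$ is an equivalence.
\end{lemma}
\begin{proof}
Since $tX\in\add J$ and $\Ext^1_A(N,J)=0$, the sequence
\[0\to\Hom_A(N,tX)\to\Hom_A(N,X)\to\Hom_B(FN,FX)\to0\]
is exact. Together with $FJ=0$, this gives the first claim. It remains to prove density.

Let $P^\bullet$ be a totally acyclic complex over $B$ with cycles $Y^n\subseteq P^n$. Choose projective $A$-modules $Q^n$ with $FQ^n=P^n$, and let $X^n\subseteq Q^n$ be the preimage of $Y^n$. We obtain exact sequences
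\[0\to tQ^n\to X^n\to Y^n\to0\qquad\text{and}\qquad0\to X^n\to Q^n\to Y^{n+1}\to0.\]
The first gives $tX^n=tQ^n\in\add J$ and $FX^n=Y^n$. The second gives $\Ext^1_A(X^n,J)\cong\Ext^2_A(Y^{n+1},J)$, which is zero by Lemma~\ref{lem J}(d). Lifting $Q^n\to Y^{n+1}$ to $X^{n+1}$ yields exact sequences
\[0\to X^n\to Q^n\oplus tQ^{n+1}\to X^{n+1}\to0.\]
They remain exact under $\Hom_A(J,-)$, because $tX^{n+1}=tQ^{n+1}$. They remain exact under $\Hom_A(-,J)$, because $\Ext^1_A(X^{n+1},J)=0$. Splicing them gives a complex $M^\bullet$ with $FM^\bullet=P^\bullet$. This is a complete $J$-resolution, so $X^n\in\cX$.
\end{proof}

Let $\sG=\cG/(M)$, and denote its shift by $\sh1$. Let $\sK$ and $\sX$ be the essential images of $\cK$ and $\cX$ in $\sG$. The functors $F$ and $H$ are exact on $\cG$ and send $M$ to projective modules. So they induce triangle functors from $\sG$ to $\scmp B$ and $\scmp E$ \cite{Ha}.

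\begin{thm}\label{thm sod}
Let $A$ be an Iwanaga-Gorenstein algebra and $J$ a torsion ideal with $J\in\cmp A$.
\begin{itemize}
\item[(a)] The categories $\sK$ and $\sX$ are the kernels of $F$ and $H$ on $\sG$, respectively. The functors $F\colon\sX\to\scmp B$ and $H\colon\sK\to\scmp E$ are triangle equivalences.
\item[(b)] We have $\sG(\sK,\sX)=0$, and each $N\in\sG$ lies in a triangle $K\to N\to X\to K\sh1$ with $K\in\sK$ and $X\in\sX$. Consequently, $F$ induces a triangle equivalence from the Verdier quotient $\sG/\sK$ to $\scmp B$.
\item[(c)] The following are equivalent.
\begin{itemize}
\item[(i)] $F\colon\cG/(\Fac J)\to\cmp B$ is an equivalence.
\item[(ii)] $\Ext^1_A(\cX,\cK)=0$.
\item[(iii)] Every module in $\cG$ is the direct sum of a module in $\cX$ and a module in $\cK$.
\item[(iv)] $(F,H)\colon\sG\to\scmp B\times\scmp E$ is a triangle equivalence.
\end{itemize}
\end{itemize}
\end{thm}
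\begin{proof}
Every morphism from $K\in\cK$ to a module $N$ factors through $tN$. Hence $\sG(\sK,\sX)=0$. For the same reason, the ideals $(M)$ and $(J)$ agree on $\cK$, so Lemma~\ref{lem K} gives $\sK\cong\scmp E$. Since $FA=B$, Lemma~\ref{lem X} gives $\sX\cong\scmp B$.

Let $N\in\cG$ and $K=tN\in\cK$. By the proof of Lemma~\ref{lem G}(c), there is an exact sequence $0\to K\to J'\to K'\to0$ with $J'\in\add J$ and $K'\in\cK$. Let $X$ be the pushout of $N\leftarrow K\to J'$. The exact sequences
\[0\to N\to X\to K'\to0\qquad\text{and}\qquad0\to J'\to X\to FN\to0\]
show that $X\in\cG$ and $tX=J'$. Thus $X\in\cX$, and the exact sequence
\begin{equation}\label{eq dec}
0\to K\to N\oplus J'\to X\to0
\end{equation}
gives the triangle in (b).

Clearly $F$ vanishes on $\sK$ and $H$ vanishes on $\sX$. If $FN\cong FX$ is projective, then $X=0$ in $\sG$, so $N\in\sK$. If $HN=HK$ is projective, then $K=0$ in $\sG$, so $N\in\sX$. Hence $\sK$ and $\sX$ are the two kernels, and in particular they are thick subcategories. They form a semi-orthogonal decomposition, so $\sX\to\sG/\sK$ is an equivalence. This proves (a) and (b).

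For (c), conditions (ii) and (iv) are equivalent by (a) and (b), because $\Ext^1_A(X,K)=\sG(X,K\sh1)$. If (ii) holds, then \eqref{eq dec} splits, and (iii) follows from the Krull-Schmidt theorem.

A morphism $f\colon N\to N'$ in $\cG$ satisfies $Ff=0$ if and only if it factors through $tN'\in\cK$. So the functor in (i) is always faithful, and it is dense by Lemma~\ref{lem X}. If (iii) holds, it is full by the same lemma. Thus (iii) implies (i).

Finally assume (i), and let $0\to K\to N\xrightarrow{p}X\to0$ be exact with $K\in\cK$ and $X\in\cX$. Then $N\in\cG$ and $Fp$ is invertible, so there is $s\colon X\to N$ with $F(ps)=1$. By Lemma~\ref{lem X}, the morphism $1-ps$ factors through $\add J$. It then factors through $p$, because $\Ext^1_A(J,K)=0$. Hence $p$ splits, and (ii) holds.
\end{proof}

The following extends the equivalence of (a) and (b) in \cite[Corollary 1.3]{SS}. Its ``if'' part is closely related to the singular equivalences of \cite{Ch}.

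\begin{corollary}\label{cor equiv}
Let $A$ have Gorenstein dimension at most 1, and let $J$ be a torsion ideal. Then $F$ induces an equivalence $\scmp A\to\scmp B$ if and only if $J$ is projective and $E$ is hereditary. In this case $J=AeA$ for an idempotent $e$ such that $eAe$ is Morita equivalent to $E$.
\end{corollary}
\begin{proof}
Suppose that $F$ induces an equivalence. Then every Cohen-Macaulay module in $\Fac J$ is projective, since $F$ annihilates it. So $J$ is projective, $H$ is exact, and the image of every morphism in $\add J$ lies in $\add J$. Hence the image of every morphism between projective $E$-modules is projective, and $E$ is hereditary. If $\add J=\add eA$, then $J=tA=AeA$.

Conversely, let $J$ be projective and $E$ hereditary, and let $Q^\bullet$ be a totally acyclic complex over $A$. Then $H(tQ^\bullet)=HQ^\bullet$ is an exact complex of projective $E$-modules, so it is contractible. Thus $tQ^\bullet$ is contractible and $FQ^\bullet$ is exact. It follows that $\sG=\scmp A$. Since $\scmp E=0$, Theorem~\ref{thm sod} finishes the proof.
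\end{proof}

\begin{example}\label{ex sharp}
Let $\Lambda=\kb[x]/(x^2)$.

(a) \emph{The equivalence \eqref{eq SS} can fail in Gorenstein dimension 1.} Let $A=\Lambda\otimes\kb(1\to2)$. Its modules are the $\Lambda$-linear maps $X_1\to X_2$, and the Cohen-Macaulay modules are the injective maps. The ideal $J=Ae_2A$ is projective, $B=\Lambda$, and $\cG=J^\perp=\cmp A$. The modules $\Lambda=\Lambda$, $\kb=\kb$ and $\kb\hookrightarrow\Lambda$ are three non-isomorphic indecomposable objects of $J^\perp/(\Fac J)$. The category $\cmp B$ has only two.

(b) \emph{The ideal must be Cohen-Macaulay.} The Auslander algebra $A$ of $\kb[x]/(x^3)$ has global dimension 2, so $\scmp A=0$. The preprojective algebra $B$ of type $\mathbb{A}_2$ is a quotient of $A$ by a primitive idempotent, and $\scmp B\ne0$.

(c) \emph{The algebra must be Iwanaga-Gorenstein.} Let $A$ be the radical square zero algebra with a loop at $1$ and an arrow $1\to2$. Then $J=Ae_2A$ is projective and $B=\Lambda$. The only indecomposable non-projective syzygy is the simple module $S(1)$. It has a non-split extension with the projective module $S(2)$, so $\scmp A=0$.

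(d) \emph{It is not enough that $J$ is rigid.} Let $A$ be the algebra of \cite[Example 3.16]{SS}, with an arrow $\beta\colon2\to1$ and a loop $\alpha$ at $1$ such that $\alpha^2=0$. The ideal $J=A\beta A\cong e_1A$ is projective, $B=\kb\times\Lambda$ and $E=\Lambda$. Here $c(A)=c(B)=c(E)=1$, so $\scmp A$ cannot decompose into $\scmp B$ and $\scmp E$.
\end{example}

\section{Reduction of 2-Calabi-Yau tilted algebras}\label{sect 3}
At first we only assume that $A$ has Gorenstein dimension at most 1. We identify $\cT=\scmp A$ with the singularity category of $A$ \cite{Bu}. Then every $A$-module is an object of $\cT$, and short exact sequences give triangles. There are natural maps $\Ext^n_A(Y,Y')\to\cT(Y,Y'[n])$, which are bijective for $n\ge1$ and $Y\in\cmp A$.

\begin{lemma}\label{lem ext}
Let $Y,Y'\in\md A$, and let $P\to Y'$ be a projective cover. Then $\Ext^2_A(Y,Y')\cong\cT(Y,Y'[2])$, and the following sequence is exact.
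\[\Ext^1_A(Y,P)\to\Ext^1_A(Y,Y')\to\cT(Y,Y'[1])\to0\]
\end{lemma}
\begin{proof}
Since $\Omega Y\in\cmp A$, we have $\Ext^2_A(Y,Y')\cong\Ext^1_A(\Omega Y,Y')\cong\cT(Y,Y'[2])$. Now apply $\Hom_A(Y,-)$ to $0\to\Omega Y'\to P\to Y'\to0$. We have $\Ext^2_A(Y,P)=0$, and $\Ext^2_A(Y,\Omega Y')\cong\cT(Y,Y'[1])$ by the first claim.
\end{proof}

Let $\cE$ be an extension closed subcategory of $\md A$. A module $R\in\cE$ is a \emph{progenerator} of $\cE$ if $\Ext^1_A(R,\cE)=0$ and each $Y\in\cE$ has an exact sequence
\begin{equation}\label{eq syz}
0\to Y_1\to R_Y\to Y\to0\qquad\text{with }R_Y\in\add R,\ Y_1\in\cE.
\end{equation}
Recall that $\cmp\cE=\{Y\in\cE\mid\Ext^1_A(Y,R)=0\}$ and $\scmp\cE=\cmp\cE/(R)$.

\begin{prop}\label{prop ff}
We have $\cT(R,\cE[1])=0$. For $Y\in\cmp\cE$ and $Y'\in\cE$, the natural maps
\[\Ext^1_A(Y,Y')\to\cT(Y,Y'[1])\qquad\text{and}\qquad\Hom_A(Y,Y')/(R)\to\cT(Y,Y')/(R)\]
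are bijective.
\end{prop}
\begin{proof}
The projective cover of $Y'$ factors through $R_{Y'}$, and $\Ext^1_A(Y,R_{Y'})=0$. So Lemma~\ref{lem ext} gives the first bijection. In particular, $\cT(R,\cE[1])=0$ and $\cT(Y,R[1])=0$.

It follows that $R_{Y'}\to Y'$ is a right $\add R$-approximation both in $\md A$ and in $\cT$. The connecting maps therefore identify $\Hom_A(Y,Y')/(R)$ with $\Ext^1_A(Y,Y'_1)$, and $\cT(Y,Y')/(R)$ with $\cT(Y,Y'_1[1])$. So the second bijection follows from the first.
\end{proof}

From now on $A$ is 2-Calabi-Yau tilted. We use this only through the two results of \cite{KR} quoted in the introduction: the Gorenstein dimension is at most 1, and there are natural isomorphisms $\cT(X,Y)\cong D\cT(Y,X[3])$.

We recall the reduction of Iyama and Yoshino \cite[Theorems 4.2 and 4.7]{IY}. Let $R\in\cT$ be \emph{rigid}, that is, $\cT(R,R[1])=0$. Then also $\cT(R,R[2])=0$. Put
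\[\cZ_R=\{Z\in\cT\mid\cT(R,Z[1])=\cT(Z,R[1])=0\}\qquad\text{and}\qquad\cT_R=\cZ_R/(R).\]
Then $\cT_R$ is a 3-Calabi-Yau triangulated category. The object $Z\sh1$ is the cone of a left $\add R$-approximation of $Z$, and $Z\sh{-1}$ is the cocone of a right $\add R$-approximation. Both lie in $\cZ_R$. The triangles of $\cT_R$ are induced by the triangles of $\cT$ with terms in $\cZ_R$, and $\cT_R(Z,Z'\sh1)\cong\cT(Z,Z'[1])$.

If $R\in\cmp A$, then the approximation triangles come from short exact sequences with middle term in $\add(A\oplus R)$. So in this case $R^\perp$ is a Frobenius category with projective-injective objects $\add(A\oplus R)$, and its stable category is $\cT_R$.

\begin{lemma}\label{lem syz}
Let $\cE$ be an extension closed subcategory of $\md A$ with a progenerator $R$. Then $Y_1\in\cmp\cE$ for all $Y\in\cE$. The natural functor $\scmp\cE\to\cT_R$ is fully faithful, and $Y_1\cong Y\sh{-1}$ for $Y\in\cmp\cE$.
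\end{lemma}
\begin{proof}
By Lemma~\ref{lem ext} and Proposition~\ref{prop ff}, we have $\Ext^2_A(Y,R)\cong D\cT(R,Y[1])=0$. Then \eqref{eq syz} gives $\Ext^1_A(Y_1,R)=0$. The proposition also shows that $R$ is rigid, that $\cmp\cE\subseteq\cZ_R$, and that the functor is fully faithful. Finally, $R_Y\to Y$ is a right $\add R$-approximation in $\cT$.
\end{proof}

\begin{thm}\label{thm product}
Let $A$ be a 2-Calabi-Yau tilted algebra and $J$ a torsion ideal.
\begin{itemize}
\item[(a)] The algebras $B$ and $E$ are Iwanaga-Gorenstein, of dimension at most 2 and 3, respectively.
\item[(b)] We have $\cG=J^\perp$, and $(F,H)\colon\cT_J\to\scmp B\times\scmp E$ is a triangle equivalence.
\item[(c)] The functors $F\colon J^\perp/(\Fac J)\to\cmp B$ and $H\colon J^\perp\cap\Fac J\to\cmp E$ are equivalences.
\end{itemize}
\end{thm}
\begin{proof}
We begin with $B$. By Lemma~\ref{lem J}(c), the module $B$ is a progenerator of $\cF$. The first syzygy of any $B$-module lies in $\cF$, so the second lies in $\cmp\cF$ by Lemma~\ref{lem syz}. Hence $\Ext^3_B(-,B)=0$.

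Let $G=\Omega_B^2DB\in\cmp\cF$. Then $\Ext^{>0}_B(G,B)=0$, and therefore $\Ext^3_B(G,G)\cong\Ext^1_B(G,DB)=0$. Lemma~\ref{lem syz} and the Calabi-Yau property of $\cT_B$ give
\[D\,\underline{\End}_B(G)\cong D\cT_B(G,G)\cong\cT_B(G\sh{-3},G)\cong\underline{\Hom}_B(\Omega_B^3G,G).\]
The last space is a quotient of $\Ext^3_B(G,G)=0$. So $G$ is projective, and $B$ is Iwanaga-Gorenstein of dimension at most 2.

The module $J$ is rigid and Cohen-Macaulay, so $J^\perp$ is a Frobenius category with projective-injective objects $\add M$. Thus every module in $J^\perp$ is a cycle of an exact complex in $\add M$ all of whose cycles lie in $J^\perp$. By Lemma~\ref{lem G}(b), we get $\cG=J^\perp$ and $\sG=\cT_J$. For $X\in\cX$ and $K\in\cK$, Theorem~\ref{thm sod}(a) and (b) give
\[\Ext^1_A(X,K)\cong\cT_J(X,K\sh1)\cong D\cT_J(K,X\sh2)=0.\]
So the conditions of Theorem~\ref{thm sod}(c) hold. Together with Lemma~\ref{lem K}, this proves (b) and (c).

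It remains to treat $E$. An $E$-module $V$ is the cokernel of $Hf$ for some $f\colon J_1\to J_0$ in $\add J$. Let $J_2\to\ker f$ be a right $\add J$-approximation, and let $Z$ be its kernel. Then $HZ$ is a third syzygy of $V$. Moreover $\Ext^1_A(J,Z)=0$, by the approximation property and the rigidity of $J$.

Let $N$ be the smallest submodule of $Z$ with $Z/N\in\cF$. Then $HN=HZ$, and $\Hom_A(N,\cF)=0$ because $\cF$ is closed under submodules and extensions. As a submodule of $J_2$, the module $N$ is Cohen-Macaulay. In the exact sequences
\begin{gather*}
\Hom_A(J,Z/N)\to\Ext^1_A(J,N)\to\Ext^1_A(J,Z),\\
\Hom_A(N,B)\to\Ext^1_A(N,J)\to\Ext^1_A(N,A)
\end{gather*}
the outer terms vanish. So $N\in J^\perp=\cG$, and $HZ=HN\in\cmp E$ by Lemma~\ref{lem G}(c). Now apply Lemma~\ref{lem std}(b).
\end{proof}

\begin{remark}
The proof of fullness in \cite[Proposition 3.11]{SS} uses an exact sequence $0\to J_N\to N\to FN\to0$, with $J_N\in\add J$, for an arbitrary $N\in J^\perp$. Such a sequence exists only for $N\in\cX$, and not, for instance, for $S(1)$ in \cite[Example 3.16]{SS}. The splitting in Theorem~\ref{thm sod}(c)(iii) covers the remaining modules. Our proofs do not use \eqref{eq SS}.
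\end{remark}

\begin{corollary}\label{cor IY}
The functor $F\colon\cT_J\to\scmp B$ is a triangle equivalence if and only if $E$ has finite global dimension. This is the case if $J=Ae_iA$ and $\dim e_jAe_i\le1$ for all vertices $j$. In particular, it holds at every vertex of a Schurian 2-Calabi-Yau tilted algebra.
\end{corollary}
\begin{proof}
Since $E$ is Iwanaga-Gorenstein, $\scmp E=0$ if and only if $E$ has finite global dimension. For the second claim, we have $J=\bigoplus_jw_jA$, where $w_j$ spans $e_jAe_i$. A nonzero morphism $w_jA\to w_lA$ sends $w_j$ to a nonzero multiple of $w_l$, so it is surjective. Thus the nonzero summands $w_jA$ have endomorphism ring $\kb$, and nonzero non-isomorphisms between them lower the dimension. So the quiver of $E$ is acyclic.
\end{proof}

We turn to general subcategories. The next lemma is a form of the triviality of co-$t$-structures, see \cite[Proposition 4.6]{ZZ}. We include the short proof.

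\begin{lemma}\label{lem cot}
Let $\cU$ be a Hom-finite Krull-Schmidt 3-Calabi-Yau category, and $\cY$ a contravariantly finite subcategory that is closed under extensions and under $[-1]$. Let $\cW=\{W\in\cU\mid\cU(\cY,W)=0\}$. Then $\cY$ and $\cW$ are triangulated subcategories, and $\cU=\cY\times\cW$.
\end{lemma}
\begin{proof}
By the Wakamatsu lemma \cite[Proposition 2.3]{IY}, every object $U$ lies in a triangle $Y\to U\to W\to Y[1]$ with $Y\in\cY$ and $W\in\cW$. Since $\cW[1]\subseteq\cW$, we have $\cU(W,Y[1])\cong D\cU(Y,W[2])=0$. So the triangle splits, and every indecomposable object lies in $\cY$ or in $\cW$.

Let $Y\in\cY$ be indecomposable. If $Y[1]\in\cW$, then $D\cU(Y,Y)\cong\cU(Y,Y[3])=0$, which is impossible. Thus $\cY[1]=\cY$. It follows that $\cW[1]=\cW$ and $\cU(\cW,\cY)=0$.
\end{proof}

\begin{thm}\label{thm factor}
Let $A$ be a 2-Calabi-Yau tilted algebra.
\begin{itemize}
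\item[(a)] Let $\cE$ be a contravariantly finite, extension closed subcategory of $\md A$ with a progenerator $R$. Then $\cmp\cE$ is a Frobenius category with projective-injective objects $\add R$, and there is a triangle equivalence
\[\cT_R\cong\scmp\cE\times\cW,\]
where $\cW$ is given by the Cohen-Macaulay modules $Z\in\cZ_R$ with $\Ext^1_A(Z,\cE)=0$.
\item[(b)] For every rigid $R\in\cT$, every direct factor of the triangulated category $\cT_R$ is of the form $\scmp\cE$, with $\cE$ as in (a).
\end{itemize}
\end{thm}
\begin{proof}
(a) Let $\cY\subseteq\cT_R$ be the essential image of $\scmp\cE$. By Lemma~\ref{lem syz}, it is closed under direct summands and under $\sh{-1}$. For $Y,Y'\in\cmp\cE$, Proposition~\ref{prop ff} gives $\cT_R(Y,Y'\sh1)\cong\Ext^1_A(Y,Y')$. Since $\cmp\cE$ is extension closed, so is $\cY$.

We show that $\cY$ is contravariantly finite. Each $Y\in\cE$ has a universal extension
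\begin{equation}\label{eq univ}
0\to R'\to\widetilde Y\to Y\to0
\end{equation}
with $R'\in\add R$ and $\Ext^1_A(\widetilde Y,R)=0$. The map $\widetilde Y\to Y$ is a right $\cmp\cE$-approximation. So $\cmp\cE$ is contravariantly finite in $\cE$, and hence in $\md A$. Write $Z\in\cT$ as $Z'[1]$ for a module $Z'$, and let $Z''$ be the cokernel of an injective envelope of $Z'$. By Lemma~\ref{lem ext}, there are surjections of functors on $\md A$
\[\Hom_A(-,Z'')\to\Ext^1_A(-,Z')\to\cT(-,Z).\]
Therefore a right $\cmp\cE$-approximation of $Z''$ yields a right $\cY$-approximation of $Z$.

Now Lemma~\ref{lem cot} gives $\cT_R=\cY\times\cW$. In particular, each $Y\in\cmp\cE$ is isomorphic in $\scmp\cE$ to $Y'_1$ for some $Y'\in\cmp\cE$. This means that $Y\oplus R'\cong Y'_1\oplus R''$ with $R',R''\in\add R$. So $Y$ embeds in $R_{Y'}\oplus R''$, and the cokernel is an extension of $Y'$ by $R'$, hence lies in $\cmp\cE$. Thus $\cmp\cE$ is a Frobenius category as claimed. Its short exact sequences induce triangles in $\cT_R$, so $\scmp\cE\to\cY$ is a triangle equivalence.

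A Cohen-Macaulay module $Z\in\cZ_R$ lies in $\cW$ if and only if $\cT(Z,Y[1])=0$ for all $Y\in\cmp\cE$. In this case $\cT(Z,Y[2])\cong D\cT_R(Y,Z\sh1)=0$ for these $Y$ as well. For an arbitrary $Y\in\cE$, the space $\Ext^1_A(Z,Y)$ lies between $\cT(Z,R_Y[1])=0$ and $\cT(Z,Y_1[2])=0$. This gives the description of $\cW$.

(b) We may assume that $R\in\cmp A$. Let $\cY$ be a direct factor of $\cT_R$, and let $\cE$ be its preimage in $R^\perp$. Then $\cE$ is extension closed, $A\oplus R$ is a progenerator, $\cmp\cE=\cE$, and $\scmp\cE=\cY$.

It remains to see that each category in the chain $\cE\subseteq R^\perp\subseteq\cmp A\subseteq\md A$ is contravariantly finite in the next. For the last inclusion, use \eqref{eq univ} with $R=A$. For the first two it suffices to work modulo $(A\oplus R)$ and $(A)$, respectively. The factor $\cY$ is clearly contravariantly finite in $\cT_R$. Finally, $\cZ_R=\{Z\mid\cT(Z,R[1]\oplus R[2])=0\}$ is the torsion class of a torsion pair in $\cT$, by the dual of \cite[Proposition 2.4]{IY}. So it is contravariantly finite in $\cT$.
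\end{proof}

Part (a) applies to $\cE=\Fac T$ and $R=T$, for every support $\tau$-tilting module $T$ \cite{AIR}. It also applies to \emph{wide} subcategories, that is, those closed under kernels, cokernels and extensions. The following corollary covers all idempotent quotients, and more generally all $\tau$-tilting reductions of $A$ \cite{Ja,DIRRT}.

\begin{corollary}\label{cor wide}
Let $A$ be 2-Calabi-Yau tilted, and let $C$ be an algebra such that $\md C$ is equivalent to a wide subcategory of $\md A$. Let $R$ be the $A$-module corresponding to $C$. Then $C$ is Iwanaga-Gorenstein of dimension at most 1, and $\scmp C$ is a direct factor of $\cT_R$. In particular, $\scmp C$ is 3-Calabi-Yau.
\end{corollary}
\begin{proof}
The embedding $\md C\to\md A$ is exact, so it has the right adjoint $\Hom_A(R,-)$. Its image $\cE$ is therefore contravariantly finite. By Theorem~\ref{thm factor}, the category $\cmp\cE$ is Frobenius with projective-injective objects $\add R$, so it corresponds to $\cmp C$. It contains all first syzygies by Lemma~\ref{lem syz}, so Lemma~\ref{lem std}(b) applies.
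\end{proof}

In \cite[Example 3.16]{SS} the factor $\scmp E$ is nonzero because of a loop at the deleted vertex. We close the section by showing that it can be nonzero even if there is no nonzero cyclic path at that vertex.

\begin{example}\label{ex brick}
We construct a 2-Calabi-Yau tilted algebra $A$ with five vertices, and a vertex $i$, such that $e_iAe_i=\kb$ and $\scmp\End_A(Ae_iA)\ne0$.

\emph{The algebra $B$.} Take an oriented 3-cycle, and add a source $s$ with one arrow to each of its vertices. Let $B$ be the Jacobian algebra for the potential given by the cycle. The three simple modules on the cycle are non-projective and Cohen-Macaulay. The socle of the left module $B$ lies in $e_sB$, so the top of $DB$ is concentrated at $s$. Since $Be_s=\kb e_s$, a nonzero morphism $DB\to B$ would have image $e_sB$. Then $e_sB$ would be injective, although its socle is not simple. Hence $\Hom_B(DB,B)=0$.

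\emph{The algebra $A$.} Add another source $i$ with one arrow to each vertex of $B$, and keep the potential. By \cite{Am}, the resulting Jacobian algebra is the endomorphism algebra of a cluster-tilting object $T_i\oplus T'$ in a 2-Calabi-Yau category $\cC$. Here $\End(T_i)=\kb$, $\End(T')=B$ and $\cC(T_i,T')=0$. The minimal right and left $\add T'$-approximations of $T_i$ are $T'\to T_i$ and $T_i\to0$. The two exchange triangles \cite[Theorem 5.3]{IY} therefore yield a triangle
\[T_i[1]\to T'\to T_i\to T_i[2].\]
Let $\cC'$ be the Iyama-Yoshino reduction of $\cC$ at $T_i$. Let $T''\in\cC$ be a basic object without the summand $T_i$ that represents $T'\sh{-2}\in\cC'$. Then $T=T_i\oplus T''$ is cluster-tilting in $\cC$, by \cite[Theorem 4.9]{IY}. Put $A=\End_\cC(T)$ and $J=Ae_iA$. Then $e_iAe_i=\kb$ and $A/J\cong B$. Since $\cC(T,T_i[1])=0$, the triangle gives an embedding
\[DB\cong\cC'(T'',T''\sh2)\cong\cC(T,T')\hookrightarrow\cC(T,T_i)=e_iA.\]
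Thus every $B$-module lies in $\cmp A$.

\emph{The syzygy of $J$.} Let $0\to L\to P\to J\to0$ be given by a projective cover. Then $P\in\add e_iA$, and $L\subseteq\rad P$ is a $B$-module. For every $B$-module $V$ we have natural isomorphisms
\[\Hom_B(L,V)\cong\Ext^1_A(J,V)\cong\Ext^2_A(B,V)\cong D\cT(V,B[1])\cong D\Ext^1_B(V,B).\]
Consider the autoequivalence $\Phi=\mathbf{R}\!\Hom_B(DB,-)[1]$ of $\mathcal{D}^b(\md B)$. It sends $\cmp B$ into $\md B$, because $\Hom_B(DB,B)=0$ and $DB$ has projective dimension at most 1. Serre duality gives $D\Ext^1_B(V,B)\cong\Hom_B(\Phi B,V)$, so $L\cong\Phi B$.

\emph{A nonzero object of $\sK$.} Let $Y\in\cmp B$ be indecomposable and non-projective, and put $V=\Phi Y$. Then $V$ is indecomposable, $V\notin\add L$, and $\Ext^1_A(V,L)=\Ext^1_A(L,V)=0$. Also $\Hom_B(V,B)\cong\Hom(Y[1],DB)=0$, so $V$ is not a projective $A$-module. Since $J\cong L[1]$ in $\cT$, the object $V[1]$ lies in $\cZ_J$ and is nonzero in $\cT_J$. Every morphism $V\to A$ has image in $J$, and it lifts to $P$ because $\Ext^1_A(V,L)=0$. So a left $\add e_iA$-approximation of $V$ is a left $\add A$-approximation. Its cokernel represents $V[1]$ and lies in $\Fac J$. Hence $\scmp E\cong\sK\ne0$.
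\end{example}

\section{Applications in finite CM-type}\label{sect 4}
An algebra $A$ has \emph{finite CM-type} if $c(A)<\infty$. Let $n(J)$ be the number of isomorphism classes of indecomposable non-projective summands of the module $J$. No Calabi-Yau hypothesis is needed in the following result.

\begin{thm}\label{thm finite}
Let $A$ be an Iwanaga-Gorenstein algebra of dimension at most 1 and of finite CM-type.
\begin{itemize}
\item[(a)] For every torsion ideal $J$ we have $c(B)+c(E)+n(J)\le c(A)$.
\item[(b)] We have $c(B)=c(A)$ if and only if $J$ is projective and $E$ is hereditary.
\item[(c)] If $\md C$ is equivalent to a wide subcategory of $\md A$, then $c(C)\le c(A)$.
\end{itemize}
\end{thm}
\begin{proof}
The category $\sG$ has at most $c(A)-n(J)$ indecomposable objects. By Theorem~\ref{thm sod}, it contains $\sX\cong\scmp B$ and $\sK\cong\scmp E$, and these have no nonzero object in common. This proves (a).

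If $c(B)=c(A)$, the same count shows that $J$ is projective and $\cX=\cmp A$. So $F$ induces an equivalence $\scmp A\to\scmp B$. Both directions of (b) now follow from Corollary~\ref{cor equiv}.

For (c), let $R$ be the $A$-module corresponding to $C$. Proposition~\ref{prop ff} embeds $\scmp C$ as a full subcategory of $\cT/(R)$, which has at most $c(A)$ indecomposable objects.
\end{proof}

In particular, deleting a vertex $i$ leaves $c(A)$ unchanged if and only if $Ae_iA$ is projective and $e_iAe_i=\kb$. For dimer tree algebras, which are Schurian (see \cite[Section 4.1]{SS}), Corollary~\ref{cor IY} also describes the remaining cases: $\scmp A/Ae_iA$ is always the Iyama-Yoshino reduction of $\scmp A$ at $Ae_iA$.

\begin{example}
In \cite[Example 3.15]{SS} we have $c(A)=8$ and $J\cong P(5)^2\oplus S(5)$. The algebra $E$ is Morita equivalent to the path algebra of type $\mathbb{A}_2$. So $\scmp B$, which has three indecomposable objects, is triangle equivalent to the Iyama-Yoshino reduction of $\scmp A$ at $S(5)$.
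\end{example}

\end{document}
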